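\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{amsmath,amssymb,mathtools}
\hideLIPIcs
\nolinenumbers

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\coD}{\check{D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Eve-positional objectives at every level of the Borel hierarchy}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Eve-positional objectives at every level of the Borel hierarchy}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
An objective is Eve-positional if the existential player, whenever she wins a game with this objective, can win by choosing her moves from the current vertex alone. Casares, Ohlmann and Vandenhove asked whether every level of the Borel hierarchy has a complete objective of this kind. Examples were known up to $\bS^0_4$.

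Idir recently described the $\omega$-regular Eve-positional languages by Büchi automata with totally ordered states. We let the states form a countable well-order. We show that if the label of a path without Büchi transitions is determined by its endpoints, then every prefix-independent objective between the accepted words and the words that merely have a run is Eve-positional.

This answers the question positively. For every countable $\xi\geq2$, both $\bS^0_\xi$ and $\bP^0_\xi$ have a complete prefix-independent Eve-positional objective over two letters, and so do all the projective classes $\bS^1_n$ and $\bP^1_n$. We also settle the question for the difference hierarchies over $\bS^0_\xi$, $\xi\geq 2$: the only classes without such an objective over a countable alphabet are the duals of the limit levels over $\bS^0_2$.
\end{abstract}

\section{Introduction}

\subsection{Context}

In a game on a graph, Eve and Adam build an infinite path together, the owner of the current vertex choosing the next edge. The edges carry letters, and Eve wins if the resulting word lies in a set $W$ called the objective. When such a game models a system facing its environment, a winning strategy is a controller, and one wants it to store as little as possible.

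\noindent\textbf{Eve-positionality.}
The best case is that of a positional strategy, which stores nothing. An objective is Eve-positional if such strategies suffice for Eve on all graphs, finite or infinite. Parity and Rabin objectives are the classical examples \cite{EJ91,Klarlund92}. If positionality is required of both players on edge-labelled graphs, parity objectives are the only prefix-independent examples \cite{CN06}. Requiring it of Eve alone leaves more room, and we study how much.

\noindent\textbf{Topological complexity.}
The usual scale for objectives is the Borel hierarchy, whose levels $\bS^0_\xi$ and $\bP^0_\xi$ are indexed by the countable ordinals. Games are determined throughout this hierarchy \cite{Martin75}, but the known Eve-positional objectives all lie near its bottom. This led Casares, Ohlmann and Vandenhove \cite{COV24} to the following question.
\begin{quote}
Does every level of the Borel hierarchy have a complete objective that is Eve-positional?
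\end{quote}
It was raised again by Casares, Ohlmann, Skrzypczak and Walukiewicz \cite{COSW26}, who identify the lack of tools for building complex examples as an obstacle in the general study of positionality. Sun \cite{Sun26} recently solved the case of $\bS^0_4$. To our knowledge, $\bP^0_4$ and all higher levels were open.

\subsection{Contributions}

We use the ordered Büchi automata of Idir \cite{Idir26}, in which a run may always move down in a total order on the states and sees a Büchi transition when it does so. Idir's automata are finite, whereas ours have a countable well-ordered set of states.
\begin{enumerate}
\item We show that an automaton satisfying a condition that we call thinness yields a whole interval of Eve-positional objectives (\Cref{thm:interval}).
\item We turn an arbitrary set $A\subseteq 2^\omega$ into a prefix-independent Eve-positional objective over two letters, which has the same complexity as $A$ from the third Borel level on (\Cref{thm:transfer}). This answers the question at all levels (\Cref{cor:borel}).
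\item We determine exactly which classes of the difference hierarchies over $\bS^0_\xi$, $\xi\geq2$, have a complete prefix-independent Eve-positional objective (\Cref{thm:difference}).
\end{enumerate}

The first contribution concerns the words that have a run but no accepting run. The Büchi condition rejects them all. We show that in a thin automaton one may accept any prefix-independent set of them without losing Eve-positionality. This set need not be definable in any way.

For the second contribution, we build one thin automaton over two letters in which these words encode the branches of the binary tree. Accepting the codes of the elements of $A$ gives the required objective.

The third contribution includes a negative result. For a limit ordinal $\eta$, no prefix-independent Eve-positional objective is complete for the dual of $D_\eta(\bS^0_2)$. The restriction to the third level and above in \Cref{thm:transfer} is therefore necessary.

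\subsection{Related works}

\noindent\textbf{Complete Eve-positional objectives.}
The co-Büchi and Büchi objectives are complete for $\bS^0_2$ and $\bP^0_2$, and every $\omega$-regular language is a Boolean combination of $\bS^0_2$ sets. Grädel and Walukiewicz \cite{GW06} went beyond this class with parity games on infinitely many priorities, for vertex-labelled graphs. For edge-labelled graphs, the main known examples are the following.

\begin{theorem}[\cite{COSW26,COV24,Sun26}]\label{thm:known}
The following objectives are prefix-independent and Eve-positional.
\begin{enumerate}
\item For a countable limit ordinal $\eta$, the set of sequences of ordinals below $\eta$ whose $\limsup$ is odd. It is $D_\eta(\bS^0_2)$-complete \cite{COSW26}.
\item The set of words over $\NN$ in which some letter occurs infinitely often. It is $\bS^0_3$-complete \cite{COSW26}.
\item The set of words over $\mathbb Z$ whose partial sums tend to $+\infty$. It is $\bP^0_3$-complete \cite{COV24}.
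\item On arenas without $\eps$-edges, the set of words over $\{a,b,c\}$ whose partial sums tend to $+\infty$ for at least one of the weightings $(a,b,c)\mapsto(i^2,-2i,1)$, $i\geq1$. It is $\bS^0_4$-complete \cite{Sun26}.
\end{enumerate}
\end{theorem}

Sun obtains the last item from a closure theorem for countable unions of $\bP^0_3$ objectives. Such unions stay in $\bS^0_4$, and the two-letter members of Sun's family stay in $\bP^0_3$. Of \Cref{thm:known}, our proofs use only the first item, for one case of \Cref{thm:difference}.

\noindent\textbf{Ordered automata.}
Monotone automata were brought into the study of positionality by Kopczyński \cite{Kopczynski06}. Ohlmann \cite{Ohlmann23} characterised Eve-positionality, in the presence of a neutral letter, by well-ordered monotone universal graphs. Ohlmann and Skrzypczak \cite{OS26} treated the class $\bS^0_2$ with countable monotone co-Büchi automata, and the upper end of our interval is an objective of their kind. Building on the $\eps$-complete automata of Casares and Ohlmann \cite{CO24}, Idir \cite{Idir26} proved that finite ordered Büchi automata recognise exactly the $\omega$-regular Eve-positional languages. We take from that work the rule that every move down is a Büchi transition, and the analysis of runs through the maximal successor maps. The certificates of \cite{Sun26} obey a similar rule.

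\noindent\textbf{Folding strategies.}
Making a strategy positional by imitating a least history at each vertex goes back to \cite{EJ91,Klarlund92}, and we use it as in \cite{Ohlmann23}. We break ties between histories with the leftmost-branch argument of descriptive set theory (see the treatment of scales in \cite{Kechris95}). For a different kind of game, Bojańczyk, Casares, Manthe and Parys \cite[Section~5.2]{BCMP26} also observe that a single condition on the branches of a tree requires no memory, whatever its Borel rank.

\subsection{Layout of the article}

\Cref{sec:defs} fixes the terminology. \Cref{sec:overview} defines thin automata, gives two examples and states the results. The proofs come afterwards: \Cref{sec:interval} proves Eve-positionality, \Cref{sec:two} builds the two-letter automaton and answers the question, and \Cref{sec:diff} deals with the difference hierarchy over $\bS^0_2$.

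\section{General definitions}\label{sec:defs}

\subsection{Basic notations}

We work in ZFC. An \emph{alphabet} $C$ is a non-empty, finite or countable set, and an \emph{objective} is a subset of $C^\omega$. We write $2^\omega$ for $\{0,1\}^\omega$. Two infinite words are \emph{tail-equivalent} if they can be written $uw$ and $u'w$, with $u$ and $u'$ finite and possibly of different lengths. An objective is \emph{prefix-independent} if it is closed under tail-equivalence.

\subsection{Topological classes}

The space $C^\omega$ carries the product of the discrete topologies. The class $\bS^0_1$ consists of the open sets, and $\bP^0_\xi$ consists of the complements of $\bS^0_\xi$ sets. For $1<\xi<\omega_1$, the class $\bS^0_\xi$ consists of the countable unions of sets from $\bigcup_{\xi'<\xi}\bP^0_{\xi'}$. The projective classes $\bS^1_n$ and $\bP^1_n$, $n\geq1$, contain the Borel sets and are closed under countable unions and intersections.

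Let $1\leq\eta<\omega_1$ and let $(X_\theta)_{\theta<\eta}$ be a non-decreasing sequence of sets. Its \emph{difference} $D_\eta((X_\theta)_\theta)$ is the set of points $x\in\bigcup_\theta X_\theta$ such that the least $\theta$ with $x\in X_\theta$ has parity opposite to that of $\eta$. Limit ordinals are even. The class $D_\eta(\bS^0_\xi)$ consists of the differences of such sequences of $\bS^0_\xi$ sets, and its \emph{dual} $\coD_\eta(\bS^0_\xi)$ consists of their complements. For $\eta=1$ these classes are $\bS^0_\xi$ and $\bP^0_\xi$.

A set $X\subseteq C^\omega$ \emph{reduces} to $Y\subseteq (C')^\omega$ if $X=f^{-1}(Y)$ for some continuous $f$. A set is \emph{$\Gamma$-complete} if it is in $\Gamma$ and every set in $\Gamma$, over any alphabet, reduces to it. We use the following standard facts \cite[Sections~22 and~37]{Kechris95}.
\begin{description}
\item[(F1)] Each class above is closed under continuous preimages. It has a complete set in $2^\omega$, and the complement of that set is not in the class.
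\item[(F2)] If $\theta<\eta$, then $D_\theta(\bS^0_\xi)\subseteq\coD_\eta(\bS^0_\xi)$.
\item[(F3)] The sets in $D_{\eta+1}(\bS^0_\xi)$ are exactly the sets $S\setminus Y$ with $S\in\bS^0_\xi$ and $Y\in D_\eta(\bS^0_\xi)$.
\end{description}

\subsection{Eve-positional objectives}

An \emph{arena} is a directed graph of any cardinality in which every vertex has an outgoing edge and belongs either to Eve or to Adam. Each edge is labelled by a letter of $C$ or by a symbol $\eps\notin C$. A \emph{play} is an infinite path, and its \emph{label} is its sequence of letters, with $\eps$ erased. For a prefix-independent objective $W$, Eve wins a play if its label is finite or belongs to $W$.

A \emph{strategy} for Eve assigns an outgoing edge to each finite path ending in one of her vertices. It \emph{wins from} $v$ if she wins all the plays from $v$ that follow it. It is \emph{positional} if its choice depends only on the last vertex. We call $W$ \emph{Eve-positional} if every arena has one positional strategy that wins from all the vertices from which Eve has a winning strategy.

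This is the definition of \cite{COSW26}. Other works forbid $\eps$-edges or fix the initial vertex, which asks for less. Our positive results use the definition above, and our negative result uses neither $\eps$-edges nor several initial vertices. They therefore hold under all these conventions.

We need one closure property, the lexicographic product with a trivially winning objective.

\begin{theorem}[{\cite[Theorems~3.1 and~5.2]{Ohlmann23}, see also \cite[Section~2]{COSW26}}]\label{thm:lex}
Let $V\subseteq C^\omega$ be prefix-independent and Eve-positional, and let $\#\notin C$. The set of words over $C\cup\{\#\}$ that contain infinitely many $\#$ or have a suffix in $V$ is Eve-positional.
\end{theorem}

\section{Thin ordered Büchi automata and overview of the contributions}\label{sec:overview}

This section defines the automata, illustrates them, and states our results with the ideas behind them.

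\subsection{Well-ordered Büchi automata}

A \emph{well-ordered Büchi automaton} $\A$ over $C$ has a non-empty, finite or countable set of states $Q$, a well-order $\sqsubseteq$ on $Q$, and a set of transitions $p\trans{c}q$. Each transition is either \emph{Büchi} or \emph{plain}. We require two properties.
\begin{description}
\item[(U)] If $p'\sqsupseteq p\trans{c}q\sqsupseteq q'$ and $(p',q')\neq(p,q)$, then $p'\trans{c}q'$ is a Büchi transition.
\item[(M)] If the set $\{q\mid p\trans{c}q\}$ is non-empty, it has a greatest element, denoted $\delta_c(p)$.
\end{description}
Property (U) is the upward closure of tiles from \cite{Idir26}, and (M) is automatic for finite $Q$.

We set $\delta_c(p)=\bot$ if $p$ has no $c$-transition, where $\bot$ lies below all states and $\delta_c(\bot)=\bot$. By (U), the map $\delta_c$ is monotone, and the $c$-transitions from $p$ lead exactly to the states $q\sqsubseteq\delta_c(p)$. For a finite word $u$, the map $\delta_u$ applies the maps of the letters of $u$ in turn.

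Call $p\trans{c}q$ \emph{tight} if $q=\delta_c(p)$ and $\delta_c(p')\sqsubset q$ for all $p'\sqsubset p$. By (U), plain transitions are tight. Conversely, we may define an automaton by giving monotone maps $\delta_c$ and declaring any set of tight transitions to be the plain ones. Indeed, in the situation of (U) we have $q'\sqsubseteq q\sqsubseteq\delta_c(p)\sqsubseteq\delta_c(p')$. So $p'\trans{c}q'$ is a transition, and it can be tight only if $q'=q$ and $p'=p$.

A \emph{run} is an infinite path of transitions, starting in any state. It is \emph{accepting} if it takes Büchi transitions infinitely often. We associate two prefix-independent objectives with $\A$:
\begin{align*}
\Acc(\A)&:=\{w\mid\text{some suffix of $w$ labels an accepting run}\},\\
\Live(\A)&:=\{w\mid\text{some suffix of $w$ labels a run}\}.
\end{align*}

\begin{remark}\label{rem:live}
By monotonicity, a word labels a run from $q$ if and only if $\delta_u(q)\neq\bot$ for all its prefixes $u$. This is a closed condition. There are countably many starting positions and states, so $\Live(\A)\in\bS^0_2$.
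\end{remark}

\begin{definition}
The automaton $\A$ is \emph{thin} if, for all states $p$ and $q$, at most one finite word labels a (possibly empty) path of plain transitions from $p$ to $q$.
\end{definition}

\subsection{Examples}

\noindent\textbf{A counter.}
Let $C=\{+1,-1\}$ and $Q=\NN$. Let $\delta_c(k)=k+c$, or $\bot$ if this is negative, and let all tight transitions be plain. Then $\Live$ contains the words whose partial sums are bounded below, and $\Acc$ contains those whose partial sums tend to $+\infty$, as in \cite{COV24}.

This automaton is not thin, since both $u=(+1)(-1)$ and $v=(-1)(+1)$ label plain cycles on the state $1$. Adding the words tail-equivalent to $(uv)^\omega$ to $\Acc$ gives an objective between $\Acc$ and $\Live$ that is not Eve-positional. At a vertex with two cycles labelled $u$ and $v$, Eve wins by alternating, but loses if she always takes the same cycle.

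\noindent\textbf{The binary tree.}
Let $Q=\{1,2,\dots\}$ and $C=\{2,3,\dots\}$. Let $\delta_m(n)=m$ if $n\geq\lfloor m/2\rfloor$, and $\bot$ otherwise. The plain transitions are $\lfloor m/2\rfloor\trans{m}m$. They form the complete binary tree, so the automaton is thin.

A word $m_0m_1\cdots$ is in $\Live$ when $\lfloor m_{i+1}/2\rfloor\leq m_i$ for all large $i$. It is in $\Acc$ when, in addition, this inequality is strict infinitely often. Hence $\Live\setminus\Acc$ consists of the words that eventually follow a branch of the tree, and it has one tail-equivalence class for each branch.

\subsection{Thin automata give intervals of Eve-positional objectives}

\begin{restatable}{theorem}{thmInterval}\label{thm:interval}
Let $\A$ be a thin well-ordered Büchi automaton. Every prefix-independent objective $W$ with $\Acc(\A)\subseteq W\subseteq\Live(\A)$ is Eve-positional.
\end{restatable}

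The idea is as follows. Since $W\subseteq\Live(\A)$, the histories of a winning strategy can be labelled with states. At each vertex, Eve imitates a history whose state is least. If this lowers the state infinitely often, the label of the play is in $\Acc(\A)$ by (U).

The remaining case is a play that eventually follows plain transitions. Eve may still change infinitely often the history she imitates, and we know nothing about $W$ on such words. Thinness lets us arrange that these histories agree on the letters read. With ties broken lexicographically, they converge to a play of the original strategy. Its label is tail-equivalent to that of the actual play, which is therefore winning.

\subsection{Complete objectives}

In the binary tree example, \Cref{thm:interval} allows us to accept an arbitrary set of branches. Eve-positionality is not automatically preserved when letters are replaced by code words, because Eve may have to move in the middle of a code word. We therefore build a thin automaton directly over two letters, and obtain the following.

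\begin{restatable}{theorem}{thmTransfer}\label{thm:transfer}
For every $A\subseteq2^\omega$ there is a prefix-independent Eve-positional objective $W_A\subseteq\{a,b\}^\omega$ such that:
\begin{enumerate}
\item $A$ reduces to $W_A$;
\item $A\in\Gamma$ implies $W_A\in\Gamma$ whenever $\Gamma$ is $D_\eta(\bS^0_\xi)$ or $\coD_\eta(\bS^0_\xi)$ with $3\leq\xi<\omega_1$ and $1\leq\eta<\omega_1$, or is $\bS^1_n$ or $\bP^1_n$ with $n\geq1$.
\end{enumerate}
\end{restatable}

\begin{restatable}{corollary}{corBorel}\label{cor:borel}
Each of the classes $\bS^0_\xi$ and $\bP^0_\xi$ for $2\leq\xi<\omega_1$, and $\bS^1_n$ and $\bP^1_n$ for $n\geq1$, has a complete objective over two letters that is prefix-independent and Eve-positional.
\end{restatable}

The first level is left out only because an open or closed prefix-independent objective is empty or full. Reachability and safety are complete for that level, and are classically positional on arenas without $\eps$-edges. The question of \cite{COV24} thus has a positive answer at every level.

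On the finer scale of the difference hierarchies, there is exactly one family of exceptions.

\begin{restatable}{theorem}{thmDifference}\label{thm:difference}
Let $2\leq\xi<\omega_1$ and $1\leq\eta<\omega_1$. The class $D_\eta(\bS^0_\xi)$ has a complete prefix-independent Eve-positional objective. Its dual $\coD_\eta(\bS^0_\xi)$ has one if and only if $\xi\geq3$ or $\eta$ is a successor ordinal.
\end{restatable}

\subsection{Discussion}

Prefix-independent objectives that are positional for both players are Boolean combinations of $\bS^0_2$ sets \cite{CN06}. Positionality for Eve alone gives no upper bound on the topological complexity, even over two letters, and does not imply determinacy (\Cref{rem:undetermined}). The objectives $W_A$ all contain the same ultimately periodic words, so this complexity cannot be detected on such words.

We do not classify all the Wadge degrees of prefix-independent Eve-positional objectives. \Cref{thm:difference} does so along the difference hierarchies, and its negative part suggests that there are further gaps between their levels.

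\section{Eve-positionality from thin automata}\label{sec:interval}

We first reduce Eve-positionality to the existence of a suitable well-order on histories, and then build this order from a thin automaton.

\subsection{Sound orders on forests}

A \emph{forest} is a disjoint union of rooted trees of any cardinality, possibly with leaves, whose edges go from parent to child and are labelled in $C$. It \emph{satisfies} $W$ if all its infinite branches have their label in $W$. A well-order $\preceq$ on its nodes is \emph{sound} for $W$ if $c_0c_1\cdots\in W$ whenever there are nodes $x_t$ and $y_{t+1}$ with
\begin{equation}\label{eq:chain}
x_t\trans{c_t}y_{t+1}\succeq x_{t+1}\qquad\text{for all }t\in\NN.
\end{equation}
The next lemma is the usual folding argument \cite{EJ91,Klarlund92,Ohlmann23}.

\begin{lemma}\label{lem:fold}
Let $W$ be prefix-independent. If every forest satisfying $W$ has a sound well-order, then $W$ is Eve-positional.
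\end{lemma}
\begin{proof}
Fix an arena and, for each vertex $v$ from which Eve wins, a strategy $\tau_v$ that wins from $v$. A \emph{history} is a finite path that starts in such a vertex $v$ and follows $\tau_v$.

We define a forest whose nodes are the histories that have length zero or end with an edge labelled in $C$. It has an edge $x\trans{c}y$ if $y$ extends $x$ by zero or more $\eps$-edges followed by one $c$-edge. An infinite branch describes a play with infinite label that follows some $\tau_v$ from $v$, so the forest satisfies $W$. Let $\preceq$ be a sound well-order.

A node $x$ \emph{covers} a vertex $z$ if some history extending $x$ by zero or more $\eps$-edges ends in $z$. Every vertex from which Eve wins is covered. For a covered vertex $z$, let $\mu(z)$ be the least node covering it, and fix a history $h_z$ witnessing this. If $z$ belongs to Eve, let $\sigma(z):=\tau_v(h_z)$, where $v$ is the first vertex of $h_z$. Define $\sigma$ arbitrarily at Eve's other vertices.

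Let $e$ be an edge from a covered vertex $z$ to a vertex $z'$, with $e=\sigma(z)$ if $z$ belongs to Eve. Then $h_ze$ is a history. If $e$ is an $\eps$-edge, then $\mu(z)$ covers $z'$, so $\mu(z)\succeq\mu(z')$. If $e$ has label $c\in C$, then $h_ze$ is a node covering $z'$, so $\mu(z)\trans{c}h_ze\succeq\mu(z')$.

Consider a play that follows $\sigma$ from a covered vertex. If its label is finite, Eve wins it. Otherwise, the images under $\mu$ of the sources of its successive $C$-labelled edges form a sequence $(x_t)_t$ as in \eqref{eq:chain}, so its label is in $W$.
\end{proof}

\subsection{Construction of a sound order}

Fix a thin automaton $\A$, a prefix-independent objective $W$ with $\Acc(\A)\subseteq W\subseteq\Live(\A)$, and a forest $T$ satisfying $W$. We begin by labelling $T$ with states, in the manner of \cite{OS26}.

\begin{lemma}\label{lem:label}
One can assign an ordinal $r(x)$ and a state $q(x)$ to each node $x$ of $T$ so that, for every edge $x\trans{c}y$, we have $r(y)\leq r(x)$, and $q(y)=\delta_c(q(x))$ if $r(y)=r(x)$.
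\end{lemma}
\begin{proof}
Enumerate $\NN\times Q$ as $(n_j,p_j)_{j\in\NN}$. Let $x$ be a node whose path from the root has label $c_0\cdots c_{d-1}$. An index $j$ is \emph{alive} at $x$ if $n_j\leq d$ and $\delta_{c_{n_j}\cdots c_{d-1}}(p_j)\neq\bot$. Every $j$ with $n_j=d$ is alive. Let $j(x)$ be the least index alive at $x$, and let $q(x):=\delta_{c_{n_j}\cdots c_{d-1}}(p_j)$ for $j=j(x)$. Call an edge $x\trans{c}y$ a \emph{restart} if $j(x)\neq j(y)$. On every other edge, $q(y)=\delta_c(q(x))$.

Along an infinite branch, each index is alive on an interval of depths. The label of the branch is in $\Live(\A)$, so by \Cref{rem:live} some index $j^*$ is alive from some depth on. Each of the finitely many indices $j\leq j^*$ is eventually always alive or eventually never alive. Hence the branch contains finitely many restarts.

Write $y\lhd x$ if there is a path from $x$ to $y$ containing a restart. By the previous paragraph, $\lhd$ is well-founded. Its rank function $r(x):=\sup\{r(y)+1\mid y\lhd x\}$ does not increase along edges, and decreases strictly along restarts.
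\end{proof}

Call an edge $x\trans{c}y$ of $T$ \emph{quiet} if $q(x)\trans{c}q(y)$ is a plain transition of $\A$. For a node $x$, consider the longest path of quiet edges ending in $x$, which may have length zero. Let $g(x)$ be its sequence of nodes, and let the \emph{origin} $o(x)$ be its first node. Thinness gives the following property.
\begin{description}
\item[($*$)] If $o(x)=o(y)$ and $q(x)=q(y)$, then the paths $g(x)$ and $g(y)$ have the same label, and hence the same length.
\end{description}

Fix any well-order $\leq_T$ on the nodes of $T$, and let $\leq_{\mathrm{lex}}$ be the induced lexicographic order on sequences of nodes of equal length. We define $\preceq$ by comparing the tuples
\[
\bigl(r(x),\ q(x),\ o(x),\ g(x)\bigr)
\]
lexicographically, using in turn the order on ordinals, $\sqsubseteq$, $\leq_T$ and $\leq_{\mathrm{lex}}$. By ($*$), once the first three entries are fixed, the last one ranges over sequences of one fixed finite length, and these are well-ordered by $\leq_{\mathrm{lex}}$. Since $g(x)$ determines $x$, the relation $\preceq$ is a well-order.

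\begin{lemma}\label{lem:sound}
The well-order $\preceq$ is sound for $W$.
\end{lemma}
\begin{proof}
Take nodes as in \eqref{eq:chain}, and let $w=c_0c_1\cdots$. We examine the four entries in turn.

We have $r(x_{t+1})\leq r(y_{t+1})\leq r(x_t)$, so these three ordinals are equal for all large $t$. For such $t$, the definition of $\preceq$ and \Cref{lem:label} give
\[
q(x_{t+1})\sqsubseteq q(y_{t+1})=\delta_{c_t}(q(x_t)).
\]
Thus the transitions $q(x_t)\trans{c_t}q(x_{t+1})$ form a run over a suffix of $w$. If this run is accepting, then $w\in\Acc(\A)\subseteq W$.

Assume now that these transitions are plain for all large $t$. Plain transitions are tight, so $q(x_{t+1})=q(y_{t+1})$, and the edge $x_t\trans{c_t}y_{t+1}$ is quiet. It follows that $o(y_{t+1})=o(x_t)$ and $g(y_{t+1})=g(x_t)\,y_{t+1}$. As $x_{t+1}$ and $y_{t+1}$ agree on their first two entries, we get $o(x_{t+1})\leq_T o(x_t)$. So the origin is eventually constant.

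Choose $t_0$ such that all of the above holds, with constant origin, for $t\geq t_0$. For these $t$, the nodes $x_{t+1}$ and $y_{t+1}$ agree on their first three entries. By ($*$), the paths $g(x_{t+1})$ and $g(x_t)\,y_{t+1}$ have the same label. If $v$ is the label of $g(x_{t_0})$, we obtain for all $t\geq t_0$ that
\[
g(x_t)\text{ has label }v\,c_{t_0}\cdots c_{t-1}
\qquad\text{and}\qquad
g(x_{t+1})\leq_{\mathrm{lex}}g(x_t)\,y_{t+1}.
\]

Fix $\ell\geq1$. For large $t$, the sequence $g(x_t)$ has at least $\ell$ nodes. From then on, its prefix of $\ell$ nodes is non-increasing in $t$ for the well-order $\leq_{\mathrm{lex}}$, so it is eventually equal to some path $g_\ell$. Each $g_\ell$ is a prefix of $g_{\ell+1}$. Together they form an infinite path of $T$ with label $v\,c_{t_0}c_{t_0+1}\cdots$.

This path is a suffix of an infinite branch. The label of that branch is in $W$ and is tail-equivalent to $w$. Hence $w\in W$.
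\end{proof}

\Cref{lem:fold,lem:sound} together prove the theorem.

\thmInterval*

\section{Complete objectives over two letters}\label{sec:two}

We now simulate the binary tree example over $\{a,b\}$, replacing each letter $m\geq2$ by the \emph{block}
\[
\beta_m:=a^{m^2}b^{m^2}.
\]
The automaton keeps the current node of the tree in a register, and counts the letters of a block with a height. The growing gaps between squares will force a run that starts too high to come down.

\subsection{Definition of the automaton}

The states of the automaton $\B$ are the \emph{rising} states $(k,\up,n)$ with $k\geq1$ and the \emph{falling} states $(k,\down,n)$ with $0\leq k<n^2$. Here $k\in\NN$ is the \emph{height} and $n\in\{1,2,\dots\}\cup\{\infty\}$ is the \emph{register}, with $\infty^2=\infty$. States are ordered lexicographically, with $\up$ below $\down$. This is a countable well-order. We set
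\begin{align*}
\delta_a(k,\up,n)&:=(k+1,\up,n),\\
\delta_a(k,\down,n)&:=\begin{cases}(1,\up,n)&\text{if }k=0,\\(k+1,\up,\infty)&\text{if }k\geq1,\end{cases}\\
\delta_b(k,\up,n)&:=\begin{cases}(k-1,\down,m)&\text{if $k=m^2$ for an integer $m\geq1$ with }n\geq\lfloor m/2\rfloor,\\(k-2,\down,\infty)&\text{otherwise,}\end{cases}\\
\delta_b(k,\down,n)&:=\begin{cases}\bot&\text{if }k=0,\\(k-1,\down,n)&\text{if }k\geq1.\end{cases}
\end{align*}
We say that a rising state \emph{passes} in the first case of the third line, and \emph{fails} in the second. Rising states of height $1$ pass, so the second case only occurs for $k\geq2$.

\begin{lemma}\label{lem:monotone}
The maps $\delta_a$ and $\delta_b$ are monotone.
\end{lemma}
\begin{proof}
The map $\delta_a$ sends height $k$ to height $k+1$, and is visibly monotone within each height.

The map $\delta_b$ sends height $0$ to $\bot$. The states of a height $k\geq1$ form three consecutive groups, some of which may be empty. The failing states come first, and are sent to $(k-2,\down,\infty)$. If $k=m^2$, the passing states come next, and are sent to $(k-1,\down,m)$. The falling states $(k,\down,n)$ come last, and are sent to $(k-1,\down,n)$. If $k=m^2$, the constraint $k<n^2$ gives $n>m$. So $\delta_b$ is monotone within each height.

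Finally, for $k\geq1$, the images of the states of height $k$ are at most $(k-1,\down,\infty)$, and those of the states of height $k+1$ are at least $(k-1,\down,\infty)$.
\end{proof}

For $m\geq2$ and $n=\lfloor m/2\rfloor$, let $\pi_m$ be the following path, whose label is $\beta_m$:
\[
(0,\down,n)\trans{a}(1,\up,n)\trans{a}\cdots\trans{a}(m^2,\up,n)\trans{b}(m^2-1,\down,m)\trans{b}\cdots\trans{b}(0,\down,m).
\]
The plain transitions of $\B$ are those that occur in some $\pi_m$. Every other transition $p\trans{c}q$ with $q\sqsubseteq\delta_c(p)$ is Büchi.

\begin{lemma}\label{lem:thin}
$\B$ is a thin well-ordered Büchi automaton.
\end{lemma}
\begin{proof}
We first check that plain transitions are tight. By \Cref{lem:monotone}, it suffices that the source be the least preimage of the target. A rising state with finite register has a single preimage under $\delta_a$. Consider a falling state $(k-1,\down,m)$ with $2\leq m<\infty$. If $k<m^2$, its only preimage under $\delta_b$ is $(k,\down,m)$. If $k=m^2$, its preimages are the states $(m^2,\up,n)$ with $n\geq\lfloor m/2\rfloor$, and $\pi_m$ uses the least of them. So $\B$ is a well-ordered Büchi automaton.

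Plain transitions enter rising states on $a$ and falling states on $b$. By tightness, each state therefore has at most one incoming plain transition.

There is also no plain cycle. Along plain transitions the register never decreases, and it increases when a rising state is followed by a falling one. A plain cycle would thus contain only rising states or only falling states, and its height would be strictly monotone.

Given two plain paths from $p$ to $q$, reading them backwards shows that one is a suffix of the other. As there is no plain cycle, they are equal.
\end{proof}

\subsection{Runs over the codes of branches}

For $x=x_0x_1\cdots\in2^\omega$, let $n_i(x)$ be the integer with binary expansion $1x_0\cdots x_{i-1}$. Thus $n_0(x)=1$ and $\lfloor n_{i+1}(x)/2\rfloor=n_i(x)$. We define
\[
\code(x):=\beta_{n_1(x)}\,\beta_{n_2(x)}\,\beta_{n_3(x)}\cdots.
\]
This word labels the \emph{canonical run} $\pi_{n_1(x)}\pi_{n_2(x)}\cdots$, all of whose transitions are plain. We show that every run over a suffix of it eventually joins the canonical one.

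\begin{lemma}\label{lem:block}
Let $m\geq2$.
\begin{enumerate}
\item $\delta_{\beta_m}(0,\down,n)$ equals $(0,\down,m)$ if $n\geq\lfloor m/2\rfloor$, and $\bot$ otherwise.
\item If $q$ has height $k\geq1$, then $\delta_{\beta_m}(q)$ is a state of height $k$ or $k-1$. Its height is $k-1$ if $k\leq2m$.
\end{enumerate}
\end{lemma}
\begin{proof}
From height $k$, the word $a^{m^2}$ leads to a rising state of height $m^2+k$, with the same register if $k=0$. The first $b$ leads to a falling state. It lowers the height by one if the rising state passes, and by two if it fails. Each of the other $m^2-1$ letters lowers the height by one, or yields $\bot$ at height $0$. Both items follow, since $m^2+k$ is not a square for $1\leq k\leq2m$.
\end{proof}

\begin{lemma}\label{lem:rigid}
For all $x\in2^\omega$, we have $\code(x)\in\Live(\B)\setminus\Acc(\B)$.
\end{lemma}
\begin{proof}
Write $\code(x)=c_0c_1\cdots$ and $n_i=n_i(x)$. Let $(p_t)_{t\geq0}$ be the states of the canonical run, which witnesses $\code(x)\in\Live(\B)$. Let $(q_t)_{t\geq t_0}$ be the states of any run over $c_{t_0}c_{t_0+1}\cdots$. We prove that $q_t=p_t$ for all large $t$, so that this run is not accepting.

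Suppose that $q_t\sqsubset p_t$ for some $t$. By tightness, $q_{t+1}\sqsubseteq\delta_{c_t}(q_t)\sqsubset p_{t+1}$, so the strict inequality persists. At the end of some block $\beta_{n_i}$, the run is then in a state $(0,\down,n)$ with $n<n_i=\lfloor n_{i+1}/2\rfloor$. By the first item of \Cref{lem:block}, it cannot read the next block, a contradiction. Hence $q_t\sqsupseteq p_t$ for all $t\geq t_0$.

For the other inequality, let $q'_t:=\delta_{c_{t_0}\cdots c_{t-1}}(q_{t_0})$. By monotonicity $q'_t\sqsupseteq q_t$, and in particular $q'_t\neq\bot$. By \Cref{lem:block}, the heights of $q'_t$ at the ends of successive blocks do not increase. Since $n_i\to\infty$, the second item shows that they cannot stabilise at a positive value, so they reach $0$. By the first item, $q'_t=p_t$ at the end of the next block, and then at all later times. From that point on, $p_t\sqsubseteq q_t\sqsubseteq q'_t=p_t$.
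\end{proof}

\subsection{Topological complexity of the objectives}

For $X\subseteq2^\omega$, let $[X]$ be the set of words tail-equivalent to $\code(x)$ for some $x\in X$. Let $K:=[2^\omega]$.

\begin{lemma}\label{lem:bracket}
Each word of $K$ is tail-equivalent to $\code(x)$ for exactly one $x$. Moreover, if $\Gamma$ is $\bS^0_\xi$ with $\xi\geq2$, or $\bS^1_n$, or $\bP^1_n$, then $X\in\Gamma$ implies $[X]\in\Gamma$.
\end{lemma}
\begin{proof}
If $\code(x)$ and $\code(x')$ have a common suffix, the lengths of its maximal factors of $a$'s show that infinitely many integers occur in both sequences $(n_i(x))_i$ and $(n_i(x'))_i$. So $x$ and $x'$ have arbitrarily long common prefixes, and $x=x'$.

For $u\in\{a,b\}^*$ and $i\geq1$, let $\varphi_{u,i}(x):=u\,\beta_{n_i(x)}\beta_{n_{i+1}(x)}\cdots$. This map is continuous, and it is injective by the first part. As $2^\omega$ is compact, $\varphi_{u,i}$ is a homeomorphism onto a closed set. If $X\in\Gamma$, then $\varphi_{u,i}(X)$ is a $\Gamma$ subset of this closed set, and so belongs to $\Gamma$. Finally, $[X]$ is the countable union of the sets $\varphi_{u,i}(X)$.
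\end{proof}

By the first part, $[X]$ is the preimage of $X$ under a map $K\to2^\omega$. In particular,
\begin{equation}\label{eq:commute}
[2^\omega\setminus X]=K\setminus[X]
\qquad\text{and}\qquad
\bigl[D_\eta((X_\theta)_\theta)\bigr]=D_\eta\bigl(([X_\theta])_\theta\bigr).
\end{equation}
For $A\subseteq2^\omega$, we define
\[
W_A:=\Live(\B)\setminus[2^\omega\setminus A].
\]

\thmTransfer*
\begin{proof}
The objective $W_A$ is prefix-independent. By \Cref{lem:rigid}, $K\subseteq\Live(\B)\setminus\Acc(\B)$, and so $\Acc(\B)\subseteq W_A\subseteq\Live(\B)$. By \Cref{lem:thin} and \Cref{thm:interval}, $W_A$ is Eve-positional. The map $\code$ is continuous and $\code^{-1}(W_A)=A$, which proves the first item.

For the second item, let $E_1:=\Live(\B)\setminus K$ and $E_0:=\{a,b\}^\omega\setminus\Live(\B)$. Both $\Live(\B)$ and $K$ are in $\bS^0_2$, by \Cref{rem:live} and \Cref{lem:bracket}. So $E_0$ and $E_1$ are in $\bS^0_3$. They are disjoint from $K$, and
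\[
W_A=E_1\cup[A],\qquad\{a,b\}^\omega\setminus W_A=E_0\cup[2^\omega\setminus A].
\]
For the projective classes, the first equality and \Cref{lem:bracket} suffice.

For $D_\eta(\bS^0_\xi)$ and its dual, with $\xi\geq3$, it is enough to prove the following: if $X\in D_\eta(\bS^0_\xi)$ and $E\in\bS^0_3$ is disjoint from $K$, then $E\cup[X]\in D_\eta(\bS^0_\xi)$. Write $X=D_\eta((X_\theta)_\theta)$ with $X_\theta\in\bS^0_\xi$. Let $\theta_0\in\{0,1\}$ have parity opposite to that of $\eta$, and note that $\theta_0<\eta$. Put $Y_\theta:=[X_\theta]$ for $\theta<\theta_0$, and $Y_\theta:=E\cup[X_\theta]$ for $\theta_0\leq\theta<\eta$. These $\bS^0_\xi$ sets form a non-decreasing sequence, in which the points of $E$ first appear at index $\theta_0$. By \eqref{eq:commute}, its difference is $E\cup[X]$.
\end{proof}

\corBorel*
\begin{proof}
For $\xi=2$, take the words with finitely many $a$'s and the words with infinitely many $a$'s. These sets are complete for $\bS^0_2$ and $\bP^0_2$. They are Eve-positional because the associated games are parity games, even with $\eps$-edges \cite{EJ91}. For any other class in the statement, take a complete set $A\subseteq2^\omega$ by (F1). Then $W_A$ is complete for the same class by \Cref{thm:transfer}.
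\end{proof}

\begin{remark}\label{rem:undetermined}
The map $A\mapsto W_A$ is injective, so there are $2^{2^{\aleph_0}}$ prefix-independent Eve-positional objectives over two letters. Some of them are not determined. Take $A$ such that the game in which the players alternately choose the bits of $x$, with Eve aiming for $x\in A$, is undetermined \cite{GS53}. Replace each edge $n\to m$ of the binary tree by a path labelled $\beta_m$. This gives the same game, on a countable arena, with objective $W_A$.
\end{remark}

\section{The difference hierarchy over \texorpdfstring{$\bS^0_2$}{Sigma-0-2}}\label{sec:diff}

For $\xi\geq3$, \Cref{thm:difference} follows from \Cref{thm:transfer} and (F1). This section treats $\xi=2$. We abbreviate the classes $D_\eta(\bS^0_2)$ and $\coD_\eta(\bS^0_2)$ as $D_\eta$ and $\coD_\eta$.

\subsection{Classes with a complete objective}

Let $\#\notin C$. If a word over $C\cup\{\#\}$ contains finitely many $\#$, its \emph{final part} is its longest suffix without $\#$. For $X\subseteq C^\omega$, let $X^\dagger$ be the set of words that contain finitely many $\#$ and whose final part is in $X$.

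\begin{lemma}\label{lem:dagger}
If $X\in D_\eta$, then $X^\dagger\in D_\eta$. If $X$ is $\coD_\eta$-complete, then $X^\dagger$ is $D_{\eta+1}$-complete.
\end{lemma}
\begin{proof}
The set $X^\dagger$ is the union of the countably many sets $uX$, where $u$ is empty or ends with $\#$. So $\dagger$ preserves $\bS^0_2$. It also commutes with differences, since it takes preimages under the final part map. This proves the first claim.

Let $X$ be $\coD_\eta$-complete. Then $X^\dagger=(C^\omega)^\dagger\setminus(C^\omega\setminus X)^\dagger$ is in $D_{\eta+1}$ by (F3). For hardness, consider a set $S\setminus Y$, where $S=\bigcup_{j\in\NN}F_j$ with each $F_j$ closed, and $Y\in D_\eta$. Let $f$ reduce the complement of $Y$ to $X$.

On input $z$, we keep an index $j$, initially $0$, and output $f(z)$ one letter per step. After step $t$, we check whether the prefix of $z$ of length $t$ has an extension in $F_j$. If it has none, we output $\#$, increment $j$, and start writing $f(z)$ again from its beginning. The resulting map is continuous. If $z\notin S$, the output contains infinitely many $\#$. Otherwise it contains finitely many, and its final part is $f(z)$. So $S\setminus Y$ reduces to $X^\dagger$.
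\end{proof}

\begin{proposition}\label{prop:positive}
Let $1\leq\eta<\omega_1$. The class $D_\eta$ has a complete prefix-independent Eve-positional objective. So does $\coD_\eta$ if $\eta$ is a successor.
\end{proposition}
\begin{proof}
The case $\eta=1$ is part of \Cref{cor:borel}, and the case of $D_\eta$ with $\eta$ a limit is the first item of \Cref{thm:known}. Let $\eta=\theta+1$ with $\theta\geq1$.

For $D_\eta$, take a $\coD_\theta$-complete set $A\subseteq2^\omega$. By \Cref{lem:bracket} and \eqref{eq:commute}, $[2^\omega\setminus A]\in D_\theta$. Hence $W_A\in D_\eta$ by (F3). By \Cref{lem:dagger}, it remains to reduce $A^\dagger$ to $W_A$.

We read the input while keeping an integer $n$, initially $1$. On a bit $i$, we replace $n$ by $2n+i$ and output $\beta_n$. On the $j$-th occurrence of $\#$, we reset $n$ to $1$ and output $b^{|u_j|+j}$, where $u_j$ is the output so far. This map is continuous. If the input has finitely many $\#$ and final part $x$, the output is tail-equivalent to $\code(x)$, so it is in $W_A$ if and only if $x\in A$.

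If the input has infinitely many $\#$, the output is not in $\Live(\B)$, and hence not in $W_A$. Indeed, along a run, each $a$ raises the height by at most one and each $b$ lowers it by at least one. A run starting at height $k$ and position $t$ therefore cannot read the factor $b^{|u_j|+j}$ once $j>k$ and $|u_j|\geq t$.

All the classes $D_\eta$ are now covered. For $\coD_\eta$, take a $D_\theta$-complete prefix-independent Eve-positional objective $V\subseteq C^\omega$. The objective given by \Cref{thm:lex} is prefix-independent and Eve-positional. Its complement is $(C^\omega\setminus V)^\dagger$, which is $D_\eta$-complete by \Cref{lem:dagger}.
\end{proof}

\subsection{The duals of the limit levels}

At the dual of a limit level, the losing words are covered by countably many closed sets, on each of which the objective has lower complexity. We build a game in which Eve can escape from these sets one after the other, provided that she counts the rounds. The arena is a variant of the choice games of \cite{Ohlmann23}. As in \cite{Sun26}, moves of length at least two let us avoid $\eps$-edges.

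\begin{proposition}\label{prop:negative}
Let $\eta$ be a countable limit ordinal, and let $W\subseteq C^\omega$ be prefix-independent and $\coD_\eta$-complete. There is an arena without $\eps$-edges and a vertex from which Eve wins, but from which no positional strategy wins.
\end{proposition}
\begin{proof}
Write $L:=C^\omega\setminus W=D_\eta((X_\theta)_{\theta<\eta})$ with $X_\theta\in\bS^0_2$. Choose closed sets $(F_m)_{m\in\NN}$, each contained in some $X_\theta$, whose union is $\bigcup_\theta X_\theta$. Then $L\subseteq\bigcup_mF_m$.

As $\eta$ is a limit, for each $m$ there is an even ordinal $\theta_m<\eta$ such that $F_m\subseteq X_\theta$ for some $\theta<\theta_m$. Since $\theta_m$ and $\eta$ are both even,
\[
L\cap F_m=D_{\theta_m}\bigl((X_\theta\cap F_m)_{\theta<\theta_m}\bigr)\in D_{\theta_m}.
\]
By (F1), choose $Y_m\subseteq2^\omega$ in $D_{\theta_m}$ whose complement is not in $D_{\theta_m}$. By \Cref{lem:dagger} and (F2), $Y_m^\dagger\in\coD_\eta$. So there is a continuous map $f_m:\{0,1,\#\}^\omega\to C^\omega$ with $f_m^{-1}(W)=Y_m^\dagger$.

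For a finite word $s$, let $f_m(s)$ be the longest word of length at most $|s|$ that is a prefix of $f_m(z)$ for all $z$ extending $s$. This map is monotone for the prefix order. By continuity, its values on the prefixes of an infinite word $z$ have unbounded length, and they are prefixes of $f_m(z)$.

\smallskip\noindent\textbf{The arena.}
Let $S$ be the set of finite words over $\{0,1,\#\}$ that end with $\#$. An \emph{$m$-extension} of $s\in S$ is a word $s'\in S$ that extends $s$ and satisfies $f_m(s')=f_m(s)v$ with $|v|\geq2$. We call $v$ its \emph{output}.

Eve's vertices are the sequences $\bar s=(s_m)_{m\in\NN}\in S^\NN$. At $\bar s$, she chooses an index $m$ and an $m$-extension of $s_m$. The play then follows a fresh path of Adam's vertices that spells the output. Eve's choice is made on the edge carrying the first letter. The last letter is carried by edges to all of Eve's vertices, among which Adam chooses. This completes one \emph{round}. We fix any of Eve's vertices as the initial one.

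\smallskip\noindent\textbf{Eve wins.}
Suppose that round number $m$ starts at $\bar s$, and let $u$ be the label so far. For $y\in2^\omega$, write $f_m(s_my)=f_m(s_m)h(y)$, and let $k(y):=u\,h(y)$. The map $k$ is continuous. By prefix-independence, and since $s_m$ ends with $\#$,
\[
k(y)\in W\iff s_my\in Y_m^\dagger\iff y\in Y_m.
\]
If the image of $k$ were contained in $F_m$, then $2^\omega\setminus Y_m=k^{-1}(L\cap F_m)$ would be in $D_{\theta_m}$, contrary to the choice of $Y_m$. So $k(y)\notin F_m$ for some $y$. As $F_m$ is closed, some prefix $u'$ of $k(y)$ has no extension in $F_m$.

For a long enough prefix $y'$ of $y$, the word $s_my'\#$ is an $m$-extension of $s_m$ whose output $v$ is such that $uv$ extends $u'$. Eve chooses this extension. If she does so in every round, the label of the play lies in no $F_m$, and hence belongs to $W$.

\smallskip\noindent\textbf{No positional strategy wins.}
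Let $\sigma$ be positional. We claim that some index $m$ has the following property: for every $s\in S$, there is a vertex $\bar s$ with $s_m=s$ at which $\sigma$ chooses the index $m$. Otherwise, pick for each $m$ a word $s_m$ for which this fails. At the vertex $(s_m)_{m\in\NN}$, the strategy $\sigma$ can then choose no index, which is absurd.

Fix such an $m$ and let $s^0:=\#$. At the end of the first round, Adam moves to a vertex whose $m$-th entry is $s^0$ and at which $\sigma$ chooses $m$. There $\sigma$ picks an $m$-extension $s^1$ of $s^0$. Adam next moves to a vertex whose $m$-th entry is $s^1$ and at which $\sigma$ chooses $m$, and so on.

The words $s^0,s^1,\dots$ are longer and longer prefixes of an infinite word $z$, and the label of the play is tail-equivalent to $f_m(z)$. As $z$ contains infinitely many $\#$, it is not in $Y_m^\dagger$. So $f_m(z)\notin W$, and Eve loses this play.
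\end{proof}

\Cref{prop:positive,prop:negative} settle the case $\xi=2$. Together with \Cref{thm:transfer}, they prove the classification.

\thmDifference*

\end{document}
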